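\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\ch}{C^{ch}}
\newcommand{\gl}{\check{G}}
\newcommand{\gr}{\mathcal{G}r}
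\newcommand{\lk}{\mathcal{L}_\kappa}
\newcommand{\skg}{S_\kappa(G)}
\newcommand{\vkg}{V_\kappa(\mathfrak{g})}
\newcommand{\gk}{\hat{\mathfrak{g}}_\kappa}
\newcommand{\mods}{\text{-mod}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The spectral decomposition of the chiral homology\\ of an orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a reductive group $H$ act freely on a chiral algebra $A$ on a smooth projective curve. We prove that the chiral homology of $A^H$ is the cohomology, over the stack of de Rham $H$-local systems, of the chiral homologies of the twists of $A$. This applies to the chiral Hecke algebra and to every faithful action on a simple vertex operator algebra. The proof rests on a general criterion: a functor on $\Rep(H)_{\mathrm{Ran}}$ whose $D$-modules are uniformly bounded above comes from a quasi-coherent complex on the stack of local systems. The criterion also reduces Gaitsgory's generalized vanishing theorem to Artin vanishing.
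\end{abstract}

\section{Introduction.}

Many objects of geometric representation theory are expected to decompose over a moduli space of local systems, much as a function decomposes into characters. Beilinson \cite{Be} proposed a mechanism for this in the case of an affine Kac-Moody algebra at a negative integral level. The vertex algebra $\vkg$ is the algebra of $\gl$-invariants in the chiral Hecke algebra $\skg$ of Beilinson and Drinfeld. One can twist $\skg$ by a de Rham $\gl$-local system, and every twist still contains $\vkg$. Beilinson conjectured that taking sections over the stack of local systems on the punctured disc identifies families of twisted modules with $\gk$-modules, and he proved this for tori. Shapiro \cite{Sh} computed the BRST reduction of $\skg$ as a step from the torus to the general group.

The shape of this conjecture is not special to Kac-Moody algebras, and it has a counterpart on a projective curve $X$. Let a reductive group $H$ act on a chiral algebra $A$. The chiral homologies of the twists $A_\phi$ form a quasi-coherent complex on the derived stack $\LS$ of $H$-local systems $\phi$ on $X$. Each $A_\phi$ contains the orbifold $A^H$, so there is a map
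\begin{equation}\label{map}
\ch(X,A^H)\longrightarrow R\Gamma\big(\LS,\ \ch(X,A_\phi)\big),
\end{equation}
and the global form of Beilinson's principle is that it should be an isomorphism. For finite $H$ the right side is the sum over twisted sectors of orbifold conformal field theory \cite{DVVV}. For a torus acting on a lattice algebra both sides can be computed from \cite[4.8, 4.9]{BD}. For the Virasoro algebra of central charge one, which is a $PGL_2$-orbifold, \eqref{map} is an algebraic relative of the correspondence between conformal blocks and flat connections in \cite{ILT, HN}. Twists of general vertex algebras by connections are studied in \cite{FL}.

We prove that \eqref{map} is an isomorphism whenever the action is free in a suitable chiral sense, and that the same holds with arbitrary equivariant modules inserted (Theorem \ref{main}). The action of $\gl$ on $\skg$ is free, and so is every faithful action of a reductive group on a simple vertex operator algebra. No rationality, cofiniteness or finite generation is needed.

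The main difficulty is one that is familiar from the geometric Langlands program. Inserting the isotypic components of $A$ at moving points produces a compatible system of $D$-modules on the powers $X^I$, indexed by representations of $H^I$. Such a system is the same as an object of the category $\R=\Rep(H)_{\mathrm{Ran}}$. The category $\QCoh(\LS)$ is a proper full subcategory of $\R$, and one has to decide whether a given system belongs to it. There are general theorems when the system consists of local systems \cite{NY, AGKRRV}, but ours does not. For the Hecke functors on all $D$-modules on $\Bun_G$ the question is answered by the generalized vanishing theorem of Gaitsgory \cite[Theorem 4.5.2]{Ga2}, whose proof uses opers and Kac-Moody localization at the critical level.

Our answer (Theorem \ref{criterion}) is that \emph{a system comes from a bounded above complex on $\LS$ if and only if its $D$-modules are bounded above uniformly in $I$ and in the representation}. For Hecke functors this bound is Artin vanishing, so we also obtain a proof of Gaitsgory's theorem that uses no Kac-Moody algebras.

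Let us indicate why a bound on degrees has such a consequence. The universal local system $\V$ is defined over $\R$, and it is enough to show that $R\Gamma(X,L\otimes\V)$ behaves as an object of finite rank for a positive line bundle $L$.\footnote{This is a coherent analogue of the vanishing conjecture of \cite{FGV}. Its proof in \cite{Ga1} also starts from an exactness property, though a different one, and ends with an Euler characteristic count where we use a deformation.} For every nonzero differential operator $P:L^{-1}\to L$ of small order, the cone of $P$ on these cohomologies preserves the bound, and so does its dual. The rank of such an object cannot jump in a family. We compute it by degenerating $P$ to an operator of order zero, as in the method of stationary phase. Finally, the operators $P$ form a projective space whose dimension exceeds this rank, and integration over it gives what we want.

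All local systems in this paper are unramified, and we do not prove Beilinson's conjecture on the punctured disc.

Section \ref{bounded} contains the criterion and does not involve chiral algebras, except through two lemmas on $\R$. Section \ref{orbifold} treats free actions and proves Theorem \ref{main}. The Appendix (Sec.~\ref{appendix}) recalls factorization algebras and their twists and proves those two lemmas.

\subsection{Some notational conventions.}\label{notation}

We work over $\C$. The curve $X$ is smooth, projective and connected, of genus $g$, with canonical bundle $\omega$. The group $H$ is reductive and may be disconnected. The letter $E$ always denotes a finite dimensional representation.

Unless we say otherwise, categories are presentable dg categories and functors preserve colimits. ``Tensor'' means symmetric monoidal. A tensor category is \emph{rigid} if its unit $\one$ is compact and it is generated by dualizable objects. From now on $\otimes$, $\Gamma$ and pullbacks are derived. We use the same symbol for a functor and for its tensor product with an identity functor.

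For a smooth variety $Y$, let $D(Y)$ be the category of \emph{left} $D$-modules. Tensor products, pullbacks and cohomological degrees are those of the underlying $\Oo$-modules. For projective $Y$ we write $\int_Y$ for the left adjoint of $\C\mapsto\Oo_Y$. It is de Rham cohomology shifted by $[2\dim Y]$, so it is right t-exact, also in the presence of parameters. A map of finite sets $f:I\to J$ gives $\Delta_f:X^J\to X^I$. Let $U^J\subset X^J$ be the locus of distinct points. The \emph{strata} of $X^I$ are the $\Delta_f(U^J)$ with $f$ surjective. Every object on $X^I$ has a finite functorial filtration by shifted direct images of its pullbacks to the strata, so isomorphisms can be tested there.

A \emph{local system with values in a tensor category} $\Cc$ is a tensor functor $\V:\Rep(H)\to\Cc\otimes D(X)$. External products extend it to $\V_I:\Rep(H^I)\to\Cc\otimes D(X^I)$. We use the following properties of $\R=\Rep(H)_{\mathrm{Ran}}$, see \cite[Secs. 8.2 and 11]{AGKRRV}.
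\begin{enumerate}
\item[(R1)] $\R$ carries a universal local system $\V$: tensor functors $\R\to\Cc$ are the same as local systems with values in $\Cc$.
\item[(R2)] Composition with the $\V_I$ identifies functors $\R\to\Vect$ with systems of functors $\Rep(H^I)\to D(X^I)$ that are compatible with all maps of finite sets. The objects $\int_{X^I}\N\otimes\V_I(E)$, $\N\in D(X^I)$, generate $\R$.
\item[(R3)] $\R$ is rigid. Thus, with $h=\Hom_\R(\one,-)$, the assignment $F\mapsto h(F\otimes-)$ identifies $\R$ with the category of functors $\R\to\Vect$.
\end{enumerate}

The derived stack $\LS$ of de Rham $H$-local systems on $X$ is algebraic, quasi-smooth and of finite type, with affine diagonal.\footnote{See \cite[Sec. 10]{AG}. For disconnected $H\subset GL_n$, use that $\LS$ is affine and of finite type over the stack for $GL_n$.} By \cite{DG} the functor $\Gamma(\LS,-)$ preserves colimits and has finite cohomological dimension, and $\QCoh(\LS\times\LS)=\QCoh(\LS)^{\otimes2}$. The universal family gives a tensor functor
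$$\Loc:\R\longrightarrow\QCoh(\LS).$$
By rigidity its right adjoint $\rho$ preserves colimits and satisfies the projection formula. It is fully faithful (Lemma \ref{kernel}).

\section{Bounded objects and local systems.}\label{bounded}

\begin{definition}
The \emph{coefficients} of $F\in\R$ are the complexes
$$F_I(E)=h\big(F\otimes\V_I(E)\big)\in D(X^I),$$
where $I$ is a finite set and $E$ is a representation of $H^I$. We write $F\in\R^{\le c}$ if they all lie in degrees $\le c$, and call $F$ \emph{bounded} if this holds for some $c$. An object $Y\in\R$ is \emph{positive} if $Y\otimes\R^{\le0}\subset\R^{\le0}$.
\end{definition}

By (R2) and (R3), an object whose coefficients vanish is zero. Positive objects are closed under colimits, retracts and tensor products. By the bar construction they are also closed under tensor products and exterior powers over an ordinary commutative $\C$-algebra.

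\subsection{Differential operators.}

Let $k\supset\C$ be an algebraically closed field, and let $B$ be $k$ or $k[s]$. Let $P:L_0\to L_1$ be a nonzero differential operator between line bundles on $X$, with coefficients in $B$. It defines an injection of right $D$-modules $L_0\otimes\D_X\otimes B\to L_1\otimes\D_X\otimes B$, whose cokernel we denote by $M_P$. For $\N\in D(X)$ put
$$C_P(\N)=\cone\big(\Gamma(X,L_0\otimes\N)\otimes B\stackrel{P}{\longrightarrow}\Gamma(X,L_1\otimes\N)\otimes B\big).$$
For a line bundle $N$ we have $C_P(\D_X\otimes N)=\Gamma(X,M_P\otimes_{\Oo}N)$. We say that $P$ is \emph{affine} if $H^1(X,M_P\otimes_{\Oo}N)=0$ for every $N$. In that case $C_P:D(X\times X^I)\to D(X^I)$ is right t-exact, because a $D$-module on $X\times X^I$ has a left resolution by sums of modules $(\D_X\otimes N)\boxtimes\N'$.

Fix a representation $E$ of $H$ and set
$$\X_P=C_P(\V(E))\in\R\otimes B\mods.$$
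The coefficients of $F\otimes\X_P$ are obtained by applying $C_P$ to coefficients of $F$. Hence \emph{$\X_P$ is positive if $P$ is affine}.

Let $P^*:\omega L_1^{-1}\to\omega L_0^{-1}$ be the adjoint operator. Then $\X_P$ is dualizable over $B$, and
\begin{equation}\label{dual}
\X_P^*\cong C_{P^*}(\V(E^*)).
\end{equation}
This is Serre duality with integration by parts. Formally, $C_P$ is corepresented by the compact left $D$-module $M$ dual to $M_P$, and by the definition of $\int_X$ the object $\Hom(M,\V(E))$ is dual to $\int_XM\otimes\V(E^*)$, which is the right side of \eqref{dual}.

We need two sources of affine operators, one global and one local.

\begin{lemma}\label{global}
Suppose that $P$ has order $r$, that its principal symbol does not depend on $s$, and that $\deg L_1>(r+1)g$. Then $P$ is affine.
\end{lemma}

\begin{proof}
The coherent sheaf $M'=L_1\otimes\D_X^{<r}\otimes B$ embeds in $M_P$, and the quotient is supported on the zeros of the symbol. So $H^1(X,M_P\otimes N)$ is a quotient of $H^1(X,M'\otimes N)$ and is finitely generated over $B$. Being a top cohomology group, it commutes with specialization of $s$. By Nakayama's lemma we may assume that $B=k$, and we work on the curve $X_k$.

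If the group is nonzero, Serre duality gives a nonzero map $N\to\mathcal{H}om_{\Oo}(M_P,\omega)$. The target is a left $D$-module. Let $\W$ be the $D$-submodule generated by the image of $N$. Since $M_P/M'$ is torsion, $\W$ embeds in the rank $r$ bundle $\mathcal{H}om_\Oo(M',\omega)$. Thus $\W$ is a vector bundle with connection, of degree zero and of rank $m$ with $1\le m\le r$.

Restriction along $L_1\to M_P$ gives a map $\W\to\omega L_1^{-1}$. Its kernel contains no nonzero $D$-submodule, because $L_1$ generates $M_P$. The connection prolongs this map to maps from $\W$ to the jet bundles $J^i(\omega L_1^{-1})$. Their kernels form a decreasing chain of proper subbundles, and if two consecutive ones agree they form a $D$-submodule. So $\W\to J^{m-1}(\omega L_1^{-1})$ is an injection of bundles of rank $m$. Comparing degrees, as in the classical Wronskian bound, we get
$$0\le m(2g-2-\deg L_1)+m(m-1)(g-1).$$
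Thus $\deg L_1\le(m+1)(g-1)\le(r+1)g$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $t$ be a coordinate at $x\in X$. Suppose that near $x$, in trivializations of $L_0$ and $L_1$, we have $P=u+Q$, where $u\in\Oo_{X,x}$ is a unit and $Q\in t^{n+1}\D_X^{\le n}\otimes B$. Then $P$ and $P^*$ are affine.
\end{lemma}

\begin{proof}
Left multiplication by $Q$, and by $Q^*\in\D_X^{\le n}t^{n+1}\otimes B$, maps $t^{-a}\D_X\otimes B$ into $t^{1-a}\D_X\otimes B$. So $P$ and $P^*$ act bijectively on the polar parts $(\D_X[t^{-1}]/\D_X)\otimes B$. This means that $M_P$ and $M_{P^*}$ are direct images from the affine curve $X\setminus\{x\}$.
\end{proof}

\subsection{The vanishing of an exterior power.}

The next Lemma is the principle that the rank cannot jump.

\begin{lemma}\label{deform}
Let $B=k[s]$, and let $Y\in\R\otimes B\mods$ be dualizable, with $Y$ and $Y^*$ positive. Let $F\in\R$ be bounded. If $F\otimes Y|_{s=a}=0$ for one $a\in k$, then $F\otimes Y=0$.
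\end{lemma}

\begin{proof}
Put $G=F\otimes Y$ and $Z=Y^*\otimes_BY$. Then $G$ is bounded and $Z$ is positive. It suffices to show that $G\in\R^{\le c}$ implies $G\in\R^{\le c-1}$. Fix $I$, a representation $E'$ of $H^I$, and an affine open subset of $X^I$. For $G'\in\R^{\le c}$ let $\Theta(G')$ be the space of sections of $H^c(G'_I(E'))$ over this subset. We must show that $\Theta(G)=0$.

Evaluation $Z\to\one\otimes B$ gives a commutative square
$$
\begin{array}{ccc}
\Theta(G\otimes_\C Z)&\longrightarrow&\Theta(G)\otimes_\C B\\
\downarrow&&\downarrow\\
\Theta(G\otimes_BZ)&\longrightarrow&\Theta(G).
\end{array}
$$
The left arrow is onto by the bar resolution, all of whose terms are in $\R^{\le c}$. The bottom arrow is onto, since $Y\otimes_BY^*\otimes_BY\to Y$ is split by coevaluation. The top arrow is $B$-linear for the actions on the second factors. By assumption $s-a$ is invertible on $F\otimes Y$, hence on $F\otimes Z$, hence on the source of the top arrow. The target is a free $B$-module, so it has no nonzero element divisible by all powers of $s-a$. The top arrow is therefore zero, and so is $\Theta(G)$.
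\end{proof}

\begin{prop}\label{vanishing}
Let $n=\dim E$, and let $L$ be a line bundle whose degree $l$ is sufficiently large in terms of $n$ and $g$. Put
$$\Hh=\Gamma(X,L\otimes\V(E)),\qquad \K=\Lambda^{2nl+1}\Hh.$$
Then $F\otimes\K=0$ for every bounded $F\in\R$.
\end{prop}

\begin{proof}
Write $d=2nl$ and fix $x\in X$. Let $W$ be the space of differential operators $L^{-1}\to L(-(n+1)x)$ of order $\le n$, regarded as operators $L^{-1}\to L$. By Riemann-Roch, $\dim W\ge2(n+1)l-C$ with $C$ depending only on $n$ and $g$. We take $l$ so large that $\dim W\ge d+2$, that $l>(n+1)g+2$, and that $L^2$ has a section $u$ with $u(x)\ne0$.

We claim that for every algebraically closed $k\supset\C$ and every nonzero $P\in W\otimes k$,
\begin{equation}\label{fibre}
F\otimes\Lambda^{d+1}\X_P=0.
\end{equation}
First let $P$ be any nonzero operator $L^{-1}\to L$ of order zero. Then $\X_P$ is an iterated extension of $2l$ fibres of $\V(E)$. Each fibre is killed by $\Lambda^{n+1}$, so $\Lambda^{d+1}\X_P=0$.

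Now let $P\in W\otimes k$ have positive order. The operator $u+sP$ and its adjoint are affine by Lemma \ref{local}. By \eqref{dual}, Lemma \ref{deform} applies to $Y=\Lambda^{d+1}_B\X_{u+sP}$. The fibre at $s=0$ vanishes, so \eqref{fibre} holds for $u+P$. Next, the operator $P+su$ and its adjoint are affine by Lemma \ref{global}, since their targets $L$ and $\omega L$ have degree greater than $(n+1)g$. We know \eqref{fibre} at $s=1$, and Lemma \ref{deform} gives it at $s=0$. This proves the claim.

The $\X_P$ are the geometric fibres of
$$\X=\cone\big(\Hh_-\otimes\Oo(-1)\to\Hh\otimes\Oo\big)\in\R\otimes\QCoh(\PP(W)),$$
where $\Hh_-=\Gamma(X,L^{-1}\otimes\V(E))$. A quasi-coherent complex on a Noetherian scheme vanishes if its derived fibres at all points do \cite[Lemma 2.12]{Ne}. So by \eqref{fibre}, $h(Y\otimes F\otimes\Lambda^{d+1}\X)=0$ for all $Y\in\R$, and therefore $F\otimes\Gamma(\PP(W),\Lambda^{d+1}\X)=0$. But $\Lambda^{d+1}\X$ has a filtration with graded pieces
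$$\Lambda^{d+1-i}\Hh\otimes\Sym^i\Hh_-\otimes\Oo(-i)[i],\qquad0\le i\le d+1.$$
As $\dim\PP(W)\ge d+1$, the pieces with $i>0$ have no cohomology. Hence $\Gamma(\PP(W),\Lambda^{d+1}\X)=\K$.
\end{proof}

\subsection{The criterion.}

We now show that $\K$ accounts for the whole difference between $\R$ and $\QCoh(\LS)$. The following Lemma and its proof are adapted from Deligne \cite[Sec. 7]{De}.

\begin{lemma}\label{deligne}
Let $\Cc$ be a rigid tensor category, let $Y\in\Cc$ be nonzero, and let $Z$ be a dualizable object with $\Lambda^{m+1}Z=0$. Then there is a commutative algebra $T\in\Cc$ such that $T\otimes Y\ne0$ and $T\otimes Z$ is a free $T$-module of finite rank.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $a\in H^0\End(\one)$ be the dimension of $Z$. The partial trace of the antisymmetrizer on $Z^{\otimes(i+1)}$ is $\frac{a-i}{i+1}$ times the antisymmetrizer on $Z^{\otimes i}$. Hence $(a-1)\cdots(a-m)\id_Z=0$ and $a(a-1)\cdots(a-m)=0$. Passing to a direct factor of $\Cc$ in which $Y\neq0$, we may assume that $a$ is a non-negative integer. If $a=0$, then $Z=0$.

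If $a>0$, let $T=\Sym(Z\oplus Z^*)/(\delta-1)$, where $\delta:\one\to Z\otimes Z^*$ is the coevaluation. The object $\colim_i\Sym^iZ\otimes\Sym^iZ^*$ is a direct summand of $T$. Each map $\delta^i:\one\to\Sym^iZ\otimes\Sym^iZ^*$ splits, as $\dim\Sym^iZ=\binom{a+i-1}{i}\ne0$. So $Y\to T\otimes Y$ is injective on homotopy classes of maps from compact objects, and $T\otimes Y\ne0$. In the rigid category of $T$-modules there are tautological maps $\one\to Z\to\one$ with composite $\delta=1$. Thus $Z=\one\oplus Z'$ with $\Lambda^mZ'=0$, and the induction applies.
\end{proof}

\begin{prop}\label{tannaka}
In Proposition \ref{vanishing} let $E$ be faithful. If $Y\in\R$ satisfies $Y\otimes\K=0$ and $\Loc Y=0$, then $Y=0$.
\end{prop}

\begin{proof}
Suppose that $Y\ne0$. Let $\Cc$ be the quotient of $\R$ by the localizing tensor ideal generated by $\K$. It is rigid because $\K$ is compact. Since $\K^*$ is a retract of $\K^*\otimes\K\otimes\K^*$, we have $\K^*\otimes Y=0$. So $Y$ is right orthogonal to the ideal, and its image in $\Cc$ is nonzero. We shall replace $\Cc$ by categories of modules over commutative algebras, keeping $Y$ nonzero, until the functor $\R\to\Cc$ factors through $\Loc$. This will be a contradiction.

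Choose a finite map $\pi:X\to\PP^1$, let $D=\pi^*(\infty)$, and put
$$\E=\pi_*\big(L(D)\otimes\V(E)\big)\in\Cc\otimes\QCoh(\PP^1).$$
There is a triangle $\Hh\to\Gamma(\PP^1,\E)\to\E_\infty$. Its outer terms are dualizable and are killed by an exterior power. By Lemma \ref{deligne} we may assume that they are $\one^a$ and $\one^b$. The connecting map is then a matrix of maps $\eta:\one[-1]\to\one$. For such an $\eta$ consider the algebra $T=\one\otimes_{\Sym(\C[-1])}\C$, over which $\eta$ becomes zero. Since $\Sym(\C[-1])=\C\oplus\C[-1]$, there is a triangle $T[-1]\to\one\to T$, so $T\otimes Y\ne0$. We may therefore assume that the first triangle splits.

Let $B=\End(\one)$, a commutative dg algebra, and let $B'=\tau^{\le0}B$. As $\one$ is compact, $B\mods$ is a full tensor subcategory of $\Cc$, and the inclusion has a right adjoint that preserves colimits. By the resolution of the diagonal of $\PP^1$, the object $\E$ is the cone of a map $\one^a\otimes\Oo(-1)\to\one^{a+b}\otimes\Oo$. This is a matrix of linear forms with coefficients in $H^0(B)$, and at $\infty$ it is the standard inclusion. Let $B_0$ be the polynomial ring that parametrizes all such matrices, and let $\E_0$ be the cokernel of the universal one. The universal matrix is an injective map of sheaves on every fibre of $\PP^1_{B_0}$, so $\E_0$ is flat over $B_0$. For a suitable map $B_0\to B'$ we have
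$$\E\cong B\otimes_{B_0}\E_0.$$

The functor $\N\mapsto\pi_*(L(D)\otimes\N)$ is conservative, with any coefficients. Applying it to the counit of the adjunction above, we see that $\V(E)$ lies in $B\mods\otimes D(X)$. Regard it as a $B'$-module in $D(X)$ and put $\V'=\tau^{\le0}\V(E)$. By flatness of $\E_0$,
$$\pi_*(L(D)\otimes\V')=\tau^{\le0}(B\otimes_{B_0}\E_0)=B'\otimes_{B_0}\E_0.$$
It follows that $B\otimes_{B'}\V'\to\V(E)$ is an isomorphism. It also follows that $H^0(B)\otimes_{B'}\V'$ is a finitely presented sheaf in degree zero, flat over $H^0(B)$. Its fibres are coherent sheaves with connection, so they are locally free. Hence it is locally free, and so is $\V'$.

For vector bundles with connection $\W_1,\W_2$ on $X\times\Spec B'$ we have $\tau^{\le0}(B\otimes_{B'}\W_2)=\W_2$. So the tensor functor $B\otimes_{B'}-$ induces an equivalence on the \emph{spaces} of maps from $\W_1$ to $\W_2$. Its essential image on such bundles is thus closed under sums, retracts, tensor products and duals. It contains $\V(E)$. As $E$ is faithful and $H$ is reductive, it contains $\V(E')$ for every representation $E'$. So the tensor functor $\V$ lifts to vector bundles with connection over $B'$, that is, it comes from a map $\Spec B'\to\LS$. By (R1), the functor $\R\to\Cc$ factors through $\Loc$.
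\end{proof}

\begin{theorem}\label{criterion}
The functor $\rho$ is an equivalence between the bounded above complexes in $\QCoh(\LS)$ and the bounded objects of $\R$. In particular, for bounded $F$,
$$F_I(E)\cong\Gamma\big(\LS,\ \Loc F\otimes\Loc\V_I(E)\big).$$
Moreover, the kernel of $\Loc$ is generated, as a localizing tensor ideal, by the object $\K$ of Proposition \ref{tannaka}.
\end{theorem}

\begin{proof}
By the projection formula the coefficients of $\rho G$ are $\Gamma(\LS,G\otimes\Loc\V_I(E))$. Here $\Loc\V_I(E)$ is a vector bundle on $\LS\times X^I$, and $\Gamma(\LS,-)$ has finite cohomological dimension. So $\rho G$ is bounded if $G$ is bounded above.

Conversely, let $F$ be bounded, and let $Y$ be the cone of $F\to\rho\Loc F=F\otimes\rho\Oo$. Then $\Loc Y=0$ because $\rho$ is fully faithful, and $Y\otimes\K=0$ by Proposition \ref{vanishing}. So $Y=0$ by Proposition \ref{tannaka}. The complex $\Loc F$ is bounded above by Lemma \ref{kernel}.

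Proposition \ref{vanishing} for $F=\rho\Oo$ shows that $\Loc\K=0$. Any $Y$ fits in a triangle $Y'\to Y\to Y''$, with $Y'$ in the ideal generated by $\K$ and $Y''\otimes\K=0$. If $\Loc Y=0$, then $Y''=0$ by Proposition \ref{tannaka}.
\end{proof}

The following is Gaitsgory's generalized vanishing theorem \cite{Ga2}. Only the proof is new, and we do not use it later.

\begin{cor}
Let $G$ be connected and reductive, and $H=\gl$. The Hecke action of $\R$ on the category of $D$-modules on $\Bun_G$ factors through $\QCoh(\LS)$.
\end{cor}

\begin{proof}
We must show that $\K$ acts by zero. Let $a:S\to\Bun_G$ and $b:S'\to\Bun_G$ be smooth maps from affine varieties. By (R3) there is an $F\in\R$ with
$$h(F\otimes Y)=\Gamma\big(S',b^!(Y\star a_*\D_S)\big).$$
The Hecke functor of a representation $E$ of $H^I$ is given by a Satake sheaf on a scheme of modifications of bounded type over $S\times S'\times X^I$. This scheme is affine over its base: in a faithful representation of $G$, a modification and its inverse are sections of vector bundles on $X$ subject to closed conditions. The Satake sheaf is perverse up to a shift by $|I|$ plus a constant that depends only on $a$ and $b$. The shift by $|I|$ is absorbed by our placing the unit of $D(X^I)$ in degree zero. By Artin vanishing, the direct image of the Satake sheaf on $S\times S'\times X^I$ is bounded above independently of $I$ and $E$. Up to a fixed shift and a line bundle on $S$, the coefficient $F_I(E)$ is obtained from it by taking sections over $S\times S'$. So $F$ is bounded, and $h(F\otimes\K)=0$.

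Since $\K$ involves only modifications of bounded type, the functional $\Gamma(S',b^!(\K\star-))$ factors through restriction to a quasi-compact open substack. By Verdier duality \cite[Sec. 8]{DG} it is the pairing with a $D$-module on that substack. We have just shown that every pullback $a^!$ of this $D$-module vanishes. So the functional is zero for every $b$.
\end{proof}

\section{The chiral homology of an orbifold.}\label{orbifold}

Let $A$ be a unital chiral (super) algebra on $X$, in cohomological degree zero, with an algebraic action of $H$. We regard $A$ as a left $D$-module and write $A_I$ for its factorization algebra on $X^I$; the notation is explained in Sec. \ref{twists}. For a representation $E$ put $A^E=(A\otimes E)^H$.

\subsection{Free actions.}

\begin{definition}
The action is \emph{free} if for every $E$ and every $x\in X$ there is a germ $\gamma$ at $(x,x)$ of a section of $A_{\{1,2\}}\otimes E\otimes E^*$ that belongs to $A^E\boxtimes A^{E^*}$ off the diagonal and restricts to $1\otimes\id_E$ on the diagonal.
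\end{definition}

This holds if $A$ is commutative and $\Spec A$ is an $H$-torsor over $\Spec A^H$, whence the name. Note that if the action on $A$ is free and $A\to A'$ is an equivariant unital homomorphism, then the action on $A'$ is free.

\begin{lemma}\label{examples}
The action is free in the following cases.
\begin{enumerate}
\item[(a)] $A$ comes from a vertex superalgebra of countable dimension that is irreducible as a module over itself, and $H$ acts faithfully on this vertex superalgebra, commuting with changes of coordinate.\footnote{For example, $A$ is a simple vertex operator algebra and $H$ is a reductive group of its automorphisms.}
\item[(b)] $A=\skg$ and $H=\gl$, where $G$ is simple and $\kappa$ is integral and sufficiently negative, as in \cite{Sh}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal of $X^2$ and $j$ the inclusion of its complement. It is enough to show that the chiral products
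$$\mu:j_*j^*(A^E\boxtimes A^{E'})\longrightarrow\Delta_*A^{E\otimes E'}$$
are onto. Indeed, $A_{\{1,2\}}$ is the kernel of the chiral product of $A$, and $\Delta^*A_{\{1,2\}}$ is identified with $A$ by the connecting homomorphism. So if $\mu$ is onto, then $\ker\mu$ restricts onto $A^{E\otimes E'}$. For a vertex algebra, $\mu$ is onto when the products $a_{(m)}b$, with $a\in A^E$, $b\in A^{E'}$ and $m\in\mathbb Z$, span $A^{E\otimes E'}$.

(a) We use the methods of \cite{DLM, DM}, and write $A$ for the vertex superalgebra. By Schur's lemma $\End_A(A)=\C$; there are no odd endomorphisms because this algebra is the center of $A$ and is supercommutative. So every submodule of $A\otimes E$ has the form $A\otimes E_0$. Recall also that the submodule generated by a set of vectors $b$ is spanned by the products $a_{(m)}b$ \cite[Proposition 4.5.6]{LL}. Call $E$ \emph{good} if $A^E$ generates $A\otimes E$. Equivalently, the dual of each irreducible constituent of $E$ occurs in $A$.

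If an irreducible representation occurs in $A$, then so does its dual, since $1$ is a sum of products $a_{(m)}b$ with $b$ in the given copy. Next let $E$ and $E'$ be good, and let $S\subset A\otimes E\otimes E'$ be the submodule generated by $A^{E\otimes E'}$. By locality, the $b\in A\otimes E'$ such that $Y(a,z)b\in S((z))$ for all $a\in A^E$ form a submodule. It contains $A^{E'}$, so it contains $1\otimes E'$. Hence $S\supset A^E\otimes E'$, and $E\otimes E'$ is good. Since the action is faithful, every representation is good. Thus $A\otimes E\otimes E'$ is spanned by the $a_{(m)}b$ with $a\in A\otimes E$ and $b\in A^{E'}$, and it remains to project to invariants.

(b) Here $A^E=\Gamma(\gr,\mathcal S(E)\otimes\lk)$, where $\mathcal S$ is the Satake functor. By \cite{KT}, the $A^E$ for distinct irreducible $E$ are distinct irreducible $\gk$-modules. In particular $\mathcal S(E)\otimes\lk$ is generated, as a twisted $D$-module, by its global sections. The products $a_{(m)}b$ span a $\gk$-submodule, which must be $A^{E''}$ for some $E''\subset E\otimes E'$. By construction \cite[Sec. 4.1]{Sh}, $\mu$ is obtained by taking twisted sections of a surjection
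$$j_*j^*(\mathcal S(E)\boxtimes\mathcal S(E'))\longrightarrow\Delta_*\mathcal S(E\otimes E').$$
Locally on $X^2$ the source is generated by these sections, as $j$ is affine. So their images generate the target, and $E''=E\otimes E'$.
\end{proof}

The group scheme $H_I$ over $X^I$, whose fibre is one copy of $H$ for each distinct point, acts on $A_I$. We write $\Inv_I$ for its derived invariants. The fibres of $H_I$ are reductive, but they jump along the diagonals, and $\Inv_I$ is not exact. Freeness removes the higher cohomology.

\begin{prop}\label{acyclic}
If the action is free, then $\Inv_I(A_I\otimes E)$ is concentrated in degree zero for every non-empty finite set $I$ and every representation $E$ of $H^I$.
\end{prop}

\begin{proof}
We may assume that $E=\boxtimes_{i\in I}E_i$. Write $\Phi_I$ for the complex in question. It lies in degrees $\ge0$, and $H^0\Phi_I$ consists of the sections of $A_I\otimes E$ that are $H^I$-invariant over $U^I$. We use induction on $|I|$, the case $|I|=1$ being clear. By factorization and induction, the sheaves $H^i\Phi_I$ with $i>0$ are supported on the main diagonal.

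Let $1,2\in I$ and $J=I\setminus\{1\}$, and let $\Delta:X^J\to X^I$ be the divisor where the points $1$ and $2$ coincide. Then $\Delta^*\Phi_I=\Phi_J$, with $E_1\otimes E_2$ placed at the point $2$. We obtain exact sequences
$$0\to\mathcal{T}or_0(H^i\Phi_I,\Oo_{X^J})\to H^i\Phi_J\to\mathcal{T}or_1(H^{i+1}\Phi_I,\Oo_{X^J})\to0.$$
A nonzero quasi-coherent sheaf supported on the divisor has nonzero $\mathcal{T}or_1$. So $H^i\Phi_I=0$ for $i\ge2$. To prove that $H^1\Phi_I=0$, we must lift every germ $\varphi$ of $H^0\Phi_J$ at a point $(x,\dots,x)$ to $H^0\Phi_I$.

Let $t$ be a coordinate at $x$. Introduce two more points $u,v$, and let $\gamma(u,v)$ be a germ, which we may take to be even, as in the definition of freeness for $E_1$. For any point $w$ put $q(w)=\prod_{j\in J}(t_w-t_j)$. By factorization $\gamma\boxtimes\varphi$ is an invariant section of $A_{\{u,v\}\sqcup J}\otimes E_1\otimes E_1^*\otimes E$ where $q(u)q(v)\ne0$. So for large $m$,
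$$\psi=q(u)^mq(v)^m\,\gamma\boxtimes\varphi$$
extends to an invariant germ at $(x,\dots,x)$. Its restriction to $u=v=w$ is $q(w)^{2m}\id_{E_1}\otimes\varphi'$, where $\varphi'$ is $\varphi$ with the unit inserted at $w$. Now $\partial_w\varphi'=0$, and $q(w)^{2m}$ is a monic polynomial in $t_w$ of degree $N=2m|J|$. Hence the invariant germ
$$\psi'=\frac1{N!}(\partial_u+\partial_v)^N\psi$$
restricts on $u=v$ to $\id_{E_1}\otimes\varphi'$. Restrict $\psi'$ instead to the locus where $v$ coincides with the point $2$, contract the $E_1^*$ at $v$ with the $E_1$ at $2$, and rename $u$ as $1$. The result is a germ of $H^0\Phi_I$. Its restriction along $\Delta$ is the contraction of $\id_{E_1}\otimes\varphi$, which is $\varphi$.
\end{proof}

\subsection{The spectral decomposition.}

\begin{theorem}\label{main}
Let a reductive group $H$ act freely on a chiral algebra $A$. Let $M_1,\dots,M_r$, $r\ge0$, be $H$-equivariant $A$-modules supported at distinct points of $X$. Then the natural map
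$$\ch\big(X,A^H;M_1^H,\dots,M_r^H\big)\longrightarrow\Gamma\big(\LS,\ \ch(X,A_\phi;M_{1,\phi},\dots,M_{r,\phi})\big)$$
is an isomorphism, where $\phi$ is the universal family of local systems on $\LS$.
\end{theorem}

\begin{proof}
Chiral homology with coefficients is the part of multidegree $(1,\dots,1)$ in the chiral homology of the square zero extension of $A$ by $\bigoplus M_i$, up to a shift \cite[4.2.19]{BD}. The action on this extension is again free. So we may assume that $r=0$.

Twist $A$ by the universal local system $\V$ with values in $\R$, and let
$$\A=\colim_J\int_{X^J}A_J^\V\ \in\R$$
be its chiral homology. By Lemma \ref{twistlemma}, $\Loc\A=\ch(X,A_\phi)$. Insertion of the unit \eqref{unit} and the same Lemma give
$$\A\otimes\V_I(E)\cong\colim_J\int_{X^J}(A_{I\sqcup J}\otimes E)^\V,$$
where $H^J$ acts trivially on $E$. Applying $h$ and Lemma \ref{invariants}, we find that
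$$\A_I(E)\cong\colim_J\int_{X^J}\Inv_{I\sqcup J}(A_{I\sqcup J}\otimes E).$$
By Proposition \ref{acyclic} the integrands are in degree zero. Both $\int_{X^J}$ and colimits are right t-exact, so $\A\in\R^{\le0}$. By Theorem \ref{criterion}, the map $h(\A)\to\Gamma(\LS,\Loc\A)$ is an isomorphism.

Finally, the maps $(A^H)_J\to\Inv_J(A_J)=h(A_J^\V)$ are isomorphisms, as one sees on the strata. So $\ch(X,A^H)\to h(\A)$ is an isomorphism too. The map of the Theorem is the composite of these two.
\end{proof}

\begin{remark}
Some hypothesis on the action is necessary. If a finite group acts trivially on the unit chiral algebra, the left side is $\C$, while the right side is the space of functions on the set of isomorphism classes of $H$-covers of $X$.
\end{remark}

\begin{remark}
The derived structure of $\LS$ is visible in the simplest example. Let $A$ be the lattice algebra of type $A_1$ and $H=PGL_2$, so that $A^H$ is the Virasoro algebra of central charge one. On $\PP^1$ we have $\ch(\PP^1,A)=\C$ and $\LS=\mathfrak{sl}_2[-1]/H$. The right side of \eqref{map} is $(\Lambda^\bullet\mathfrak{sl}_2^*)^H$, with classes in homological degrees $0$ and $3$. The left side is the homology of the Lie algebra of vector fields on $\PP^1$ \cite[4.8.1]{BD}, which agrees.
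\end{remark}

Let us return to the chiral Hecke algebra. As recalled in \cite{Sh}, a $D$-module $M$ on $\gr$ gives an equivariant $\skg$-module $\widetilde M$, the twisted sections of the convolution of $M$ with $\mathcal S(\Oo_{\gl})$. Its invariants are $\Gamma(\gr,M\otimes\lk)$. Lemma \ref{examples} and Theorem \ref{main} give the following.

\begin{cor}
The map \eqref{map} is an isomorphism for every simple vertex operator algebra with a faithful algebraic action of a reductive group. For $\kappa$ integral and sufficiently negative, and any $D$-module $M$ on $\gr$,
$$\ch\big(X,\vkg;\Gamma(\gr,M\otimes\lk)\big)\cong\Gamma\big(\LS_{\gl},\ \ch(X,\skg_\phi;\widetilde M_\phi)\big).$$
\end{cor}

\section{Appendix.}\label{appendix}

The material below is essentially standard. We give it in the form in which it was used.

\subsection{Factorization algebras and their twists.}\label{twists}

A unital chiral algebra $A$ defines $D$-modules $A_I$ on $X^I$ \cite[3.4]{BD}. They factorize, they restrict to $A^{\boxtimes I}$ on $U^I$, and they have no sections supported on the diagonals. For $f:I\to J$ there are compatible maps $\Delta_f^*A_I\to A_J$. These are isomorphisms for surjective $f$, and they insert the unit for injective $f$. The chiral homology \cite[4.2]{BD} is
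$$\ch(X,A)=\colim_J\int_{X^J}A_J,$$
the colimit being over non-empty finite sets and surjections. We use three facts about it. First, $\ch(X,\Oo_X)=\C$ \cite[4.3.3]{BD}. Second, insertion of the unit is an isomorphism \cite[4.4.2, 4.4.3]{BD}:
\begin{equation}\label{unit}
\Big(\colim_J\int_{X^J}A_J\Big)\otimes\Oo_{X^I}\stackrel{\sim}{\longrightarrow}\colim_J\int_{X^J}A_{I\sqcup J}.
\end{equation}
This depends only on the maps $\Delta_f^*A_I\to A_J$, see \cite[Sec. 4.6]{Ga3}, so it holds for such systems with coefficients in any category. Third, on commutative algebras $\ch$ is left adjoint to $T\mapsto T\otimes\Oo_X$ \cite[4.6.1]{BD}. The construction of the $A_I$ and this adjunction apply equally to commutative algebras in $\Cc\otimes D(X)$, for any tensor category $\Cc$.

The factorization algebra of $\Oo(H)\otimes\Oo_X$ is the algebra of functions on a flat group scheme $H_I$ with connection over $X^I$. Over a stratum $U^J$ it is the constant group $H^J$. There are homomorphisms $H_J\to\Delta_f^*H_I$, and in particular $H_I\to H^I\times X^I$. If $H$ acts on $A$, then $H_I$ acts on $A_I$. For an $H_I$-module $M$ in $\Cc\otimes D(X^I)$, let $\Inv_I(M)$ be the totalization of the cobar construction $M\otimes\Oo(H_I)^{\otimes\bullet}$.

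Let $\V$ be a local system with values in $\Cc$. Then $\mathcal P=\V(\Oo(H))$ is a commutative algebra with an action of $H$, so $H_I$ acts on $\mathcal P_I$. The \emph{twist} of an $H_I$-module $M$ in $D(X^I)$ is
$$M^\V=\Inv_I(M\otimes\mathcal P_I)\in\Cc\otimes D(X^I).$$
If $\V$ is an ordinary family $\phi$ of local systems, the $A_I^\V$ form the factorization algebra of the twist $A_\phi$ of \cite[3.4.17]{BD}.

\begin{lemma}\label{twistlemma}
The totalization defining $\Inv_I$ is preserved by all exact functors. In particular twisting commutes with restriction to diagonals and with tensor functors $\Cc\to\Cc'$. Moreover $M^\V\otimes\V_I(E)\cong(M\otimes E)^\V$.
\end{lemma}

\begin{proof}
On a stratum the group is constant and reductive, so the cobar construction, augmented by the invariants, is split by the Reynolds operator. The cosimplicial object thus has a finite filtration with split quotients, which gives the first claim. There is a natural map $\V_I(E)\to(E\otimes\Oo_{X^I})^\V$, and multiplication in $\mathcal P_I$ gives the map in the last claim. It is an isomorphism on each stratum $U^J$, where twisting is the tensor functor induced by $\V_J$.
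\end{proof}

\subsection{The category $\R$.}

Let $\V$ and $\V'$ be local systems with values in $\Cc$, and consider the commutative algebra
$$\mathcal Q=(\V\otimes\V')(\Oo(H))=\bigoplus_{E\text{ irreducible}}\V(E)\otimes\V'(E^*).$$
Since $\Rep(H)$ is the category of $\Oo(H)$-modules in $\Rep(H\times H)$, an isomorphism $\V\cong\V'$ is the same as an algebra map from $\mathcal Q$ to the unit. So $\I=\ch(X,\mathcal Q)$ is the universal commutative algebra in $\Cc$ over which $\V$ and $\V'$ are identified. Resolving $\mathcal Q$ by free commutative algebras, we see that $\I$ is built by colimits from objects
\begin{equation}\label{cells}
\int_{X^I}\V_I(E)\otimes\V'_I(E').
\end{equation}

For $\Cc=\R\otimes\R$, (R1) shows that the category of $\I$-modules is $\R$. So $\I$ is the image of $\one$ under the right adjoint of the tensor product $\R\otimes\R\to\R$. As $\R$ is rigid, this object is the unit of the self-duality (R3):
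\begin{equation}\label{selfdual}
F\cong\big(h(F\otimes-)\otimes\id\big)(\I),\qquad F\in\R.
\end{equation}

The first part of the next Lemma is \cite[Proposition 4.3.4]{Ga2}. We include a proof in order to cover disconnected groups.

\begin{lemma}\label{kernel}
The functor $\rho$ is fully faithful, and $\Loc$ maps $\R^{\le c}$ into $\QCoh(\LS)^{\le c}$.
\end{lemma}

\begin{proof}
Take $\Cc=\QCoh(\LS\times\LS)$. By \eqref{cells} the algebra $\I$ lies in degrees $\le0$, and by its universal property its relative spectrum is the diagonal. Hence the tensor product
$$\QCoh(\LS)\otimes_\R\QCoh(\LS)=\I\mods\longrightarrow\QCoh(\LS)$$
is an equivalence. So $\Loc$ becomes an equivalence under $\QCoh(\LS)\otimes_\R-$, and the counit $\Loc\circ\rho\to\id$ becomes an isomorphism. But this operation does not change $\QCoh(\LS)$ or its $\R$-linear endofunctors, so the counit is an isomorphism.

By \eqref{cells} and \eqref{selfdual}, $\Loc F$ is built by colimits from the complexes $\int_{X^I}F_I(E)\otimes\Loc\V_I(E')$. These lie in degrees $\le c$ if $F\in\R^{\le c}$.
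\end{proof}

\begin{lemma}\label{invariants}
For the universal local system $\V$ with values in $\R$, and any $H_I$-module $M$ in $D(X^I)$, the natural map $\Inv_I(M)\to h(M^\V)$ is an isomorphism.
\end{lemma}

\begin{proof}
For representations $E$ of $H^I$, the cobar complexes $\Inv_I(E\otimes\Oo)$ are complexes of $\Oo$-flat $D$-modules. They come with strictly compatible maps $\Delta_f^*\Inv_I(E\otimes\Oo)\to\Inv_J(E\otimes\Oo)$ for all $f:I\to J$. These are quasi-isomorphisms, as one sees on the strata. By (R2) we get a functor $h':\R\to\Vect$ with
$$h'(\V_I(E))|_{U^I}=E^{H^I}\otimes\Oo_{U^I}.$$
Take $\Cc=\R\otimes\R$. The unit maps $\one\otimes\Oo_{X^I}\to(h'\otimes\id)(\mathcal Q_I)$ are isomorphisms on the strata. So $(h'\otimes\id)(\I)=\one\otimes\ch(X,\Oo_X)=\one$. By (R3) and \eqref{selfdual}, $h'\cong h$.

The displayed formula therefore holds for $h$, and it shows that the unit map $\Oo_{X^I}\to h(\mathcal P_I)$ is an isomorphism on every stratum. It remains to apply $h$ to the cobar construction that defines $M^\V$, using Lemma \ref{twistlemma}.
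\end{proof}

\end{document}
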